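\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\cala{{\mathcal A}}
\def\calk{{\mathcal K}}
\def\call{{\mathcal L}}
\def\calw{{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pf}{\noindent\underbar{Proof}. }

\begin{document}

\thispagestyle{empty}
\begin{center}
{\large\bf SCALAR COCYCLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf AND PREREGULAR MULTILINEAR FORMS}
\end{center}
\vspace{0.3cm}

\begin{abstract}
A theorem of Dubois-Violette states that an $N$-homogeneous algebra which is Koszul of finite global dimension and Gorenstein is defined by a preregular multilinear form, unique up to a scalar. We prove it in about one page, over any field, by linear algebra starting from the definitions. The point is that a nonzero cochain with scalar values is never a coboundary in the dual of the Koszul complex. Neither the Frobenius property of the Yoneda algebra nor the self-duality of a resolution is used. The duality on which the original proof rests comes out as a corollary. We also treat the global dimensions 2 and 3, where homogeneity and Koszulity need not be assumed.
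\end{abstract}

\tableofcontents

\section{Introduction}

Connected graded Gorenstein algebras of finite global dimension take the place of polynomial algebras in noncommutative projective geometry. The commutation relations of a polynomial algebra can all be read off one tensor, the determinant, by fixing all its arguments but two. Dubois-Violette proved that the same is true for every $N$-homogeneous algebra which is Koszul of finite global dimension $D$ and Gorenstein, the determinant being replaced by a nondegenerate multilinear form which is cyclic up to a twist (Theorem 11 of \cite{dv}). Such a form is called preregular; it is also known as a twisted superpotential. The case $D=3$ goes back to Artin and Schelter \cite{as} and the quadratic case to Bondal and Polishchuk \cite{bp}.

The proofs known to us deduce this result from a duality theorem. The proof in \cite{dv} invokes Theorem 5.4 of Berger and Marconnet \cite{bm}, which compares the dual of the left Koszul resolution with the right Koszul resolution by means of a morphism of $N$-complexes. This amounts to the Frobenius property of the Yoneda algebra (see \cite{smi} for $N=2$ and \cite{lpwz} in general), which is also the route taken for quadratic algebras in \cite{bp} and \cite{hvz}. Bocklandt, Schedler and Wemyss \cite{bsw}, who allow quivers, start from the twisted self-duality of a bimodule resolution. To reach their hypothesis from the Gorenstein property one needs a further result, such as Lemma 1.2 of \cite{rrz}. Mori and Smith \cite{ms} give a short proof of uniqueness and quote \cite{dv} for existence.

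Our purpose is to show that no duality theorem is needed. The last space of the Koszul complex is a line $\K w$. If the contractions of $w$ span one space of the complex, then a linear form on the space below which kills the contractions of $w$ is a cocycle with scalar values, and the Gorenstein property forces it to vanish. Thus the contractions of $w$ span all the spaces. In homological degree $2$ this says that $w$ gives the relations, in degree $1$ that $w$ is nondegenerate, and in degree $D-1$ that $w$ is twisted cyclic. The closest precedent we know for this use of lowest degree cocycles is in the work of Grant and Iyama on higher preprojective algebras \cite{gi}. We return to it, and to the origin of the other steps, in Section 6.

Section 2 contains the definitions. The theorem and its entire proof are in Section 3. Section 4 removes the assumptions of homogeneity and Koszulity for $D=2$ and $D=3$. Section 5 gives two examples and Section 6 compares the argument with earlier ones. An appendix recalls the Koszul complex.

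The ground field $\K$ is arbitrary. We fix $V=\K^{s+1}$ with $s\geq 1$, as in \cite{dv}, with canonical basis $(e_\lambda)$, and we let $(x^\lambda)$ be the dual basis of $E=V^\ast$. Elements of $E^{\otimes n}$ are regarded as $n$-linear forms on $V$. Repeated Greek indices are summed. For a connected graded algebra $\cala$ we write $\cala_+=\oplus_{n\geq 1}\cala_n$.

\section{Multilinear forms and their contractions}

\begin{definition}[\cite{dv}]\label{PR}
An $m$-linear form $w$ on $V$ is called preregular when the following hold.\\
$(i)$ The only $Y\in V$ with $w(Y,\cdot,\dots,\cdot)=0$ is $Y=0$.\\
$(ii)$ For some $Q\in GL(V)$ one has identically
\begin{equation}\label{cyc}
w(X_1,\dots,X_m)=w(QX_m,X_1,\dots,X_{m-1}).
\end{equation}
\end{definition}

A {\sl contraction} of a multilinear form is a form obtained from it by fixing an initial segment of its arguments. For $w\in E^{\otimes m}$ and $0\leq n\leq m$ we set
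\[
\calw_n=\calw_n(w)=\mathrm{span}\,\{w(X_1,\dots,X_{m-n},\cdot,\dots,\cdot)\mid X_j\in V\}\subset E^{\otimes n}.
\]
The $k$-linear contractions of elements of $\calw_n$ belong to $\calw_k$.

Let $N\geq 2$. An {\sl $N$-homogeneous algebra} is an algebra $A(E,R)=T(E)/(R)$, where $R$ is a subspace of $E^{\otimes N}$. For $m\geq N$, the algebra associated with $w$ is
\[
\cala(w,N)=A(E,\calw_N(w)).
\]

In the other direction, given $R$, we set $J_n=E^{\otimes n}$ for $n<N$ and
\[
J_n=\bigcap_{a+N+b=n}E^{\otimes a}\otimes R\otimes E^{\otimes b}\qquad (n\geq N).
\]
In words, an $n$-linear form lies in $J_n$ when it belongs to $R$ as a function of any $N$ consecutive arguments, the others being fixed. Consequently {\sl fixing the first or the last argument of an element of $J_n$ gives an element of $J_{n-1}$}. Note that $J_1=E$ and $J_N=R$.

\section{Koszul-Gorenstein algebras}

Let $\cala=A(E,R)$ be $N$-homogeneous. Put $\nu(2p)=Np$ and $\nu(2p+1)=Np+1$, so that $r_i=\nu(i+1)-\nu(i)$ equals $1$ for $i$ even and $N-1$ for $i$ odd. The Koszul complex of $\cala$ has terms $\cala\otimes J_{\nu(i)}$ (see the Appendix). Its dual is the complex $\call^i=\Hom_\K(J_{\nu(i)},\cala)$ with differential
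\begin{equation}\label{delta}
(\delta\varphi)(f)=x^{\lambda_1}\cdots x^{\lambda_r}\,\varphi\big(f(e_{\lambda_1},\dots,e_{\lambda_r},\cdot,\dots,\cdot)\big)
\end{equation}
for $\varphi\in\call^i$, $f\in J_{\nu(i+1)}$ and $r=r_i$. In particular {\sl every coboundary takes its values in $\cala_+$}.

For a Koszul algebra, the cohomology of $\call$ is $\Ext_\cala(\K,\cala)$. If the algebra is moreover of global dimension $D$ and Gorenstein, then
\begin{equation}\label{gor}
\call^{D+1}=0,\qquad \dim H^D(\call)=1,\qquad H^i(\call)=0\ \text{ for } i<D.
\end{equation}
This is all we use.

\begin{theorem}[Dubois-Violette]\label{main}
Let $\cala=A(E,R)$ be $N$-homogeneous, Koszul of finite global dimension $D$, and Gorenstein. Put $m=\nu(D)$. Then either $N=2$ and $m=D\geq 2$, or $N\geq 3$, $D=2p+1$ and $m=Np+1$ with $p\geq 1$. There is a preregular $m$-linear form $w$ on $V$ such that $\cala=\cala(w,N)$, and it is unique up to a nonzero scalar. Furthermore
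\begin{equation}\label{span}
J_{\nu(i)}=\calw_{\nu(i)}(w)\qquad (0\leq i\leq D).
\end{equation}
\end{theorem}

\pf $(a)$ {\sl The form.} One has $D\geq 1$ because $\call^1\neq 0$. Let $r=r_{D-1}$. Every element of $\call^D=\Hom_\K(J_m,\cala)$ is a cocycle, and by (\ref{delta}) the coboundaries take their values in degrees $\geq r$. Hence
\[
1=\dim H^D(\call)\geq \dim J_m\cdot(\dim\cala_0+\dots+\dim\cala_{r-1}).
\]
Now $J_m\neq 0$ because $H^D(\call)\neq 0$, and $\cala_1=E\neq 0$. Therefore $J_m$ is a line $\K w$ and $r=1$. The equality $r=1$ means that $N=2$ or $D$ is odd, and it gives $\nu(D-1)=m-1$. Since $J_1=E$ is not a line, $D\geq 2$ and $m\geq N$. This proves the assertions on $m$ and $D$.

\medskip
$(b)$ {\sl Its contractions.} Since $w\in J_m$, one has $\calw_n\subset J_n$ for all $n\leq m$. We prove (\ref{span}) by descending induction on $i$, the case $i=D$ being $(a)$. Let $i<D$ and suppose that $J_{\nu(i+1)}=\calw_{\nu(i+1)}$. Let
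\[
\varphi:J_{\nu(i)}\rightarrow \K=\cala_0
\]
be a linear form vanishing on $\calw_{\nu(i)}$, viewed as an element of $\call^i$. The contractions of $f$ which occur in (\ref{delta}) all lie in $\calw_{\nu(i)}$, so $\delta\varphi=0$. As $H^i(\call)=0$, the cochain $\varphi$ is a coboundary. Its values thus lie in $\cala_0\cap\cala_+=0$. So $\varphi=0$, and (\ref{span}) follows.

For $i=2$, (\ref{span}) reads $R=\calw_N$, that is $\cala=\cala(w,N)$.

\medskip
$(c)$ {\sl Preregularity.} The form $w(\cdot,\dots,\cdot,e_\lambda)$ lies in $J_{m-1}$, which is $\calw_{m-1}$ by (\ref{span}) for $i=D-1$. It is therefore equal to $w(Y_\lambda,\cdot,\dots,\cdot)$ for some $Y_\lambda\in V$. The endomorphism $Q:e_\lambda\mapsto Y_\lambda$ of $V$ then satisfies (\ref{cyc}).

Suppose that $w(QX,\cdot,\dots,\cdot)=0$. By (\ref{cyc}), every element of $\calw_1$ vanishes at $X$. But $\calw_1=E$ by (\ref{span}) for $i=1$, so $X=0$. This shows first that $Q$ is injective, hence invertible, and then that condition $(i)$ of Definition \ref{PR} holds.

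\medskip
$(d)$ {\sl Uniqueness.} Let $w'$ be a preregular $m$-linear form with twist $Q'$ and with $\calw_N(w')=R$. For $N\leq k\leq m$, iteration of (\ref{cyc}) gives
\[
w'(X_1,\dots,X_m)=w'(Q'X_{k+1},\dots,Q'X_m,X_1,\dots,X_k).
\]
As a function of $X_{k-N+1},\dots,X_k$, the right-hand side is a contraction of $w'$, so it belongs to $R$. Thus $w'\in J_m=\K w$, and $w'\neq 0$ by $(i)$. $\square$

\bigskip
By (\ref{span}), the Koszul resolution of $\K$ has terms $\cala\otimes\calw_{\nu(i)}$, which is the description given after Theorem 11 in \cite{dv}. The isomorphisms which \cite{dv} imports from \cite{bm} also follow. To compare notations, recall that $J_n^\ast$ is the component $\cala^!_n$ of the dual algebra \cite{bdw}.

\begin{corollary}\label{dual}
In the situation of Theorem \ref{main}, contraction with $w$ is an isomorphism $J_{\nu(D-i)}^\ast\rightarrow J_{\nu(i)}$ for $0\leq i\leq D$.
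\end{corollary}

\pf Since $N=2$ or $D$ is odd, one has $\nu(D-i)+\nu(i)=m$, so $w\in J_{\nu(D-i)}\otimes J_{\nu(i)}$. The map in question has image $\calw_{\nu(i)}$, so it is onto. Exchanging $i$ and $D-i$ shows that its source and target have the same dimension. $\square$

\begin{corollary}\label{orbit}
Two $N$-homogeneous algebras as in Theorem \ref{main}, with forms $w$ and $w'$, are isomorphic as graded algebras if and only if $w'=c\,w(L\,\cdot,\dots,L\,\cdot)$ for some $L\in GL(V)$ and some $c\in\K\backslash\{0\}$. If $\K$ is algebraically closed, one can take $c=1$.
\end{corollary}

\pf A graded isomorphism is the same thing as an element of $GL(E)$ carrying $R$ onto $R'$. Such an element carries each $J_n$ onto $J'_n$, hence $\K w$ onto $\K w'$. Conversely, an element carrying $\K w$ onto $\K w'$ carries $\calw_N(w)$ onto $\calw_N(w')$. An $m$-th root of $c$ can be absorbed in $L$. $\square$

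\section{Global dimensions $D=2$ and $D=3$}

In these dimensions the description in \cite{dv} is obtained without assuming homogeneity or Koszulity, thanks to the following known fact (\cite{as}, \cite{bm}). We include a proof, which uses the same remark on coboundaries. In this section $\cala$ is a connected graded algebra, generated by $\cala_1=E$, with finitely many relations of degrees $\geq 2$.

\begin{proposition}\label{low}
If $\cala$ is Gorenstein of global dimension $D\in\{2,3\}$, then it is $N$-homogeneous for some $N\geq 2$ and Koszul. If $D=2$, then $N=2$.
\end{proposition}

\pf Let $P_i=\cala\otimes U_i$ be the minimal resolution of $\K$, where $U_1=E$, $U_2=R$ is a minimal graded space of relations, and $U_{D+1}=0$ (see the Appendix). The coboundaries of $\Hom_\cala(P,\cala)$ take their values in $\cala_+$. Hence $U_D^\ast$ embeds in $\Ext^D_\cala(\K,\cala)$, and $U_D$ is a line. Let $\ell$ be its degree.

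Choose a homogeneous basis $f_1,\dots,f_q$ of $U_{D-1}$ and write the image of a generator of $U_D$ as $\sum_j u_j\otimes f_j$, with $u_j\in\cala_+$ of degree $\ell-\deg f_j$. Since $\Ext^D_\cala(\K,\cala)=\cala/\sum_j u_j\cala$ has dimension 1, the $u_j$ generate the right ideal $\cala_+$. A relation $\sum_j u_ja_j=0$ is a cocycle of degree $D-1$, hence a coboundary, so all the $a_j$ lie in $\cala_+$. The classes of the $u_j$ therefore form a basis of $\cala_+/\cala_+^2\simeq E$. It follows that all the $u_j$ have degree 1 and all the $f_j$ have degree $\ell-1$.

If $D=2$, this gives $\ell=2$, so $\cala$ is quadratic. If $D=3$, it shows that $R$ is concentrated in degree $N=\ell-1$. The line $U_3$ then maps onto the component of degree $N+1$ of the kernel of $\cala\otimes R\rightarrow\cala\otimes E$, which is $(E\otimes R)\cap(R\otimes E)=J_{N+1}$.

In both cases $P$ coincides with the Koszul complex $\calk$ in homological degrees $\leq D$. As $\calk_D\rightarrow\calk_{D-1}$ is injective, the map $\calk_{D+1}\rightarrow\calk_D$ is zero. But this map is injective on $1\otimes J_{\nu(D+1)}$, because $\cala_r=E^{\otimes r}$ for $r<N$. So $J_n=0$ for $n\geq\nu(D+1)$, and $\calk=P$. $\square$

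\bigskip
Following \cite{dv}, a preregular $(N+1)$-linear form $w$ is called {\sl 3-regular} if the identity
\begin{equation}\label{three}
w(L_0X_0,X_1,X_2,\dots,X_N)=w(X_0,L_1X_1,X_2,\dots,X_N)
\end{equation}
forces the endomorphisms $L_0$ and $L_1$ of $V$ to be one and the same scalar.

\begin{corollary}
Let $\cala$ be Gorenstein of global dimension $D$. If $D=2$, then $\cala=\cala(w,2)$ for a nondegenerate bilinear form $w$. If $D=3$, then $\cala=\cala(w,N)$ for a 3-regular $(N+1)$-linear form $w$.
\end{corollary}

\pf By Proposition \ref{low} and Theorem \ref{main}, only the 3-regularity remains to be proved. Assume (\ref{three}) and set $v(X_1,\dots,X_N,Y)=w(L_1X_1,X_2,\dots,X_N,Y)$. Then $v\in E\otimes R$. By (\ref{cyc}) and (\ref{three}),
\[
v(X_1,\dots,X_N,Y)=w(L_0QY,X_1,\dots,X_N)=w(X_1,\dots,X_N,Q^{-1}L_0QY),
\]
so also $v\in R\otimes E$. Thus $v\in J_{N+1}=\K w$, say $v=cw$. Condition $(i)$ gives $L_1=c$, and then (\ref{three}) and $(i)$ give $L_0=c$. $\square$

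\section{Examples}

\subsection{Polynomial algebras}

For the polynomial algebra on $E$, the space $J_n$ consists of the alternating $n$-linear forms, $w$ is the determinant and $Q=(-1)^s$. Equality (\ref{span}) says that every alternating form is a linear combination of contractions of the determinant.

This example also shows why uniqueness is asserted, here as in \cite{dv}, for $m=\nu(D)$. Take $\dim E=6$, with basis $a_1,b_1,a_2,b_2,a_3,b_3$, in characteristic different from 2, and put $\omega_j=a_j\wedge b_j$. The 4-linear form $w'=\sum_{j<k}\omega_j\wedge\omega_k$ is preregular. Its bilinear contractions include $a_j\wedge a_k$, $a_j\wedge b_k$, $b_j\wedge b_k$ and $\omega_j+\omega_k$ for all $j\neq k$, and these span the alternating bilinear forms. So $\cala(w',2)$ is also the polynomial algebra, although $D=6$.

\subsection{An algebra which is not Koszul}

The proof of Theorem \ref{main} does not use the exactness of the Koszul complex beyond (\ref{gor}). Of the vanishing of $H^i(\call)$ for $i<D$, it only uses the absence of nonzero cocycles with scalar values. These weaker conditions hold, with $D=3$, for the algebra with generators $x,y,z$ and relations $x^2+yz=y^2+zx=xy=0$, taken from \cite{as}. Indeed, by Section 9 of \cite{dv}, this algebra is $\cala(w,2)$ for a preregular $w$ with $J_3=\K w$ and $J_4=0$. Formula (\ref{delta}) then gives $H^3(\call)=\cala/\cala_+$, and shows that a scalar cocycle of degree $i<3$ vanishes on $\calw_i=J_i$. As recalled in the same place, the algebra is not Koszul. The argument thus needs strictly less than the hypotheses of the theorem.

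\section{Further remarks}

Steps $(a)$ and $(d)$ are not new. The conclusions of $(a)$ are usually read off the symmetry of the minimal resolution (\cite{bm}, \cite{dv}, \cite{ms}); we have only replaced this symmetry by an inequality. Step $(d)$ is the rotation argument of Proposition 7 of \cite{dv} and of Lemma 2.11 of \cite{ms}. The idea in $(c)$ of finding $Q$ by comparing the left and right contractions of $w$ is that of Artin and Schelter \cite{as} for $D=3$.

The simplification lies in step $(b)$, which takes the place of the duality theorem, and in the observation that the spanning property (\ref{span}) is all that $(c)$ requires. There is then no second complex to be compared with $\call$. One does not need a resolution of $\K$ as a right module, the left-right symmetry of Koszulity, the uniqueness of minimal resolutions, the Yoneda product or any bimodule. Even the equality $\dim J_{\nu(i)}=\dim J_{\nu(D-i)}$ appears only afterwards, in Corollary \ref{dual}.

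The mechanism of $(b)$ has antecedents. For $N=2$ the cocycles with scalar values form the socle of $\cala^!$. So $(b)$ and Corollary \ref{dual} are a transposed form of the classical fact that a finite-dimensional connected graded algebra with one-dimensional socle is Frobenius. For finite-dimensional Koszul algebras $\Lambda$ over a separable base, Grant and Iyama \cite{gi} use the vanishing of the bimodule groups $\Ext^i_{\Lambda^e}(\Lambda,\Lambda^e)$ in their lowest degree to show that all the relations of the higher preprojective algebra are derivatives of a superpotential. Step $(b)$ may be seen as a one-sided counterpart of this for $N$-homogeneous algebras. We are not aware of an earlier proof of Theorem \ref{main} along these lines.

\section*{Appendix: The Koszul complex and minimal resolutions}
\addcontentsline{toc}{section}{Appendix: The Koszul complex and minimal resolutions}

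A connected graded algebra $\cala$ of finite global dimension $D$ is {\sl Gorenstein} if $\Ext^i_\cala(\K,\cala)$ vanishes for $i\neq D$ and has dimension 1 for $i=D$, where $\K=\cala/\cala_+$ is the trivial left module. No growth condition is imposed.

The {\sl Koszul complex} of an $N$-homogeneous algebra $\cala=A(E,R)$ (\cite{ber}, \cite{bdw}) is the complex of free left modules $\calk_i=\cala\otimes J_{\nu(i)}$, $i\geq 0$, whose differential $\calk_{i+1}\rightarrow\calk_i$ is
\[
a\otimes f\mapsto a\,x^{\lambda_1}\cdots x^{\lambda_r}\otimes f(e_{\lambda_1},\dots,e_{\lambda_r},\cdot,\dots,\cdot),\qquad r=r_i.
\]
Its square is zero because $r_i+r_{i+1}=N$. Under the identification $\Hom_\cala(\calk_i,\cala)=\Hom_\K(J_{\nu(i)},\cala)$, the transposed differential is (\ref{delta}).

The algebra is {\sl Koszul} if $\calk$ is a resolution of $\K$. In that case $H^i(\call)=\Ext^i_\cala(\K,\cala)$. Moreover $\Tor_i^\cala(\K,\K)=J_{\nu(i)}$, since the differential has its coefficients in $\cala_+$. If the global dimension is $D$, then $J_{\nu(D+1)}=0$, and the Gorenstein property gives the rest of (\ref{gor}).

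In Section 4, and only there, we use the following standard fact (see Section 2 of \cite{atv}). Let $\cala=T(E)/I$, where $I$ is a graded ideal lying in degrees $\geq 2$, and let $R$ be a graded complement of $EI+IE$ in $I$. Then $\K$ has a graded free resolution $P_i=\cala\otimes U_i$ whose differential has its coefficients in $\cala_+$ and which ends with
\[
\cala\otimes R\rightarrow\cala\otimes E\rightarrow\cala\rightarrow\K\rightarrow 0.
\]
Here the first map is induced by the inclusion $R\subset T(E)\otimes E$ and the second is the product. One has $U_i=\Tor_i^\cala(\K,\K)$, so $U_i=0$ when $i$ exceeds the global dimension.

\end{document}
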